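\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Blow-up criteria for the Ericksen--Leslie system]{A short proof of the Hong--Li--Xin blow-up criteria for the Ericksen--Leslie system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong, Li and Xin on local well-posedness and on Serrin, Beale--Kato--Majda and mixed blow-up criteria for the Ericksen--Leslie system with Oseen--Frank energy in $\R^3$. The director equation is extended off the sphere to a strongly parabolic system that preserves the unit length. One inequality for differences then gives existence, uniqueness and smoothing, and one energy inequality gives all the criteria. No penalization, higher order energy estimate or logarithmic Sobolev inequality is needed. The same two inequalities also lead to a short proof of the convergence of the Ginzburg--Landau approximation.
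\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $v$ and a unit vector field $u$. Its elastic energy has the Oseen--Frank density
\[
k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2+k_4[\operatorname{tr}(\nabla u)^2-(\dv u)^2].
\]
The last bracket is a null Lagrangian. As in \cite{HX,HLX}, we discard a multiple of it and work with
\begin{gather*}
W(u,\nabla u)=a|\nabla u|^2+V(u,\nabla u),\qquad a=\min\{k_1,k_2,k_3\}>0,\\
V=(k_1-a)(\dv u)^2+(k_2-a)(u\cdot\curl u)^2+(k_3-a)|u\times\curl u|^2.
\end{gather*}
Let $W_{p_\alpha}$ be the derivative of $W$ with respect to $\nabla_\alpha u$. Summing over repeated indices, put
\[
h=\nabla_\alpha W_{p_\alpha}-W_u,\qquad \sigma_{ij}=\nabla_iu\cdot W_{p_j},\qquad D_t=\partial_t+v\cdot\nabla .
\]
The Ericksen--Leslie system reads
\begin{gather}
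D_tv-\Delta v+\nabla p=-\dv\sigma,\qquad \dv v=0,\label{NS}\\
D_tu=h-(h\cdot u)u,\qquad |u|=1.\label{dir}
\end{gather}
In \cite{HLX} the right side of \eqref{dir} appears as
\[
\nabla_\alpha[W_{p_\alpha}-(u\cdot V_{p_\alpha})u]-W_u+(W_u\cdot u)u+(W_{p_\alpha}\cdot\nabla_\alpha u)u+(u\cdot V_{p_\alpha})\nabla_\alpha u .
\]
The two forms agree by the product rule, because $u\cdot V_{p_\alpha}=u\cdot W_{p_\alpha}$ when $|u|=1$.

For constant $u$ one recovers the Navier--Stokes equations, where blow-up is governed by the criteria of Serrin \cite{Se} and Beale--Kato--Majda \cite{BKM}. Kozono and Taniuchi \cite{KT} proved the $BMO$ form of the latter. For liquid crystals with $k_1=k_2=k_3$, a criterion was found by Huang and Wang \cite{HW}. Hong, Li and Xin \cite{HLX} treated unequal constants, constructing the solution as a limit of Ginzburg--Landau approximations. That construction is also used in the later works \cite{FHM,FGH}.

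There are two other approaches, both of which allow Leslie stresses. Wang, Zhang and Zhang \cite{WZZ} and, for unequal constants, Wang and Wang \cite{WW} apply Friedrichs' method to a reformulated system that makes sense off the sphere. The result of \cite{WW} assumes $(\nabla u_0,v_0)\in H^4$ and gives a criterion in terms of $\|\curl v\|_{L^\infty}+\|\nabla u\|_{L^\infty}^2$. On bounded domains, the system has been treated as a quasilinear parabolic equation by maximal $L^p$ regularity \cite{HNPS,HLW}.

We study the Cauchy problem in the setting of \cite{HLX}. For a fixed unit vector $b$, the data are
\begin{equation}\label{data}
(u,v)|_{t=0}=(u_0,v_0),\qquad u_0-b\in H^2,\quad |u_0|=1,\quad v_0\in H^1_\sigma .
\end{equation}
Function spaces are over $\R^3$, and $H^k_\sigma$ consists of the divergence free fields in $H^k$.

\begin{defn}
A strong solution on $(0,T)$ is a pair $(u,v)$ that satisfies the equations almost everywhere, for some pressure $p$, and has
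\[
(u-b,v)\in L^2(0,T;H^3\times H^2_\sigma),\qquad (\partial_tu,\partial_tv)\in L^2(0,T;H^1\times L^2).
\]
\end{defn}

\begin{defn}\label{max}
Let $(u,v)$ be a strong solution on $(0,T)$ for every $T<T^*<\infty$. We call $T^*$ its maximal existence time if $\|(\nabla u,v)\|_{L^2(0,T;H^2)}\to\infty$ as $T\nearrow T^*$.
\end{defn}

Let $\omega=\curl v$ and $\mathcal O=\{(q,r):\frac2q+\frac3r=1,\ 2\le q<\infty,\ 3<r\le\infty\}$. With all time norms taken over $(T/2,T)$, set
\begin{align*}
J_1(T)&=\inf_{\mathcal O}\|v\|_{L^qL^r}+\inf_{\mathcal O}\|\nabla u\|_{L^qL^r},&
J_2(T)&=\|\omega\|_{L^1BMO}+\|\Delta u\|_{L^1L^\infty},\\
J_3(T)&=\inf_{\mathcal O}\|v\|_{L^qL^r}+\|\Delta u\|_{L^1L^\infty},&
J_4(T)&=\|\omega\|_{L^1BMO}+\inf_{\mathcal O}\|\nabla u\|_{L^qL^r}.
\end{align*}
Our purpose is to reprove the main theorem of \cite{HLX}.

\begin{theorem}[Hong--Li--Xin]\label{thm1}
There is $T^*\in(0,\infty]$, bounded below in terms of $\|u_0-b\|_{H^2}+\|v_0\|_{H^1}$, such that \eqref{NS}--\eqref{data} has a unique strong solution on $(0,T)$ for every $T<T^*$. If $T^*<\infty$, then $T^*$ is the maximal existence time and
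\[
J_1(T^*)=J_2(T^*)=J_3(T^*)=J_4(T^*)=\infty .
\]
For $0<T<T^*$ all $J_i(T)$ are finite. In particular, the four conditions $J_i(T)=\infty$ are equivalent for every finite $T\in(0,T^*]$.
\end{theorem}

The proof rests on three observations.

First, \eqref{dir} is the restriction to the sphere of a strongly parabolic system. One puts the matrix $|u|^2I-u\otimes u$ on \emph{both} sides of the Hessian of $V$, and writes the isotropic part as in the harmonic map flow. The principal part is then coercive for every $u\in\R^3$, and $|u|^2-1$ solves a linear heat equation. This replaces the Ginzburg--Landau limit, and no estimate has to distinguish tangential from normal components.

Second, after an integration by parts, every error term in the $H^1$ estimate for $(\nabla u,v)$ contains a factor $\nabla u$, except for the Navier--Stokes term $\int(v\cdot\nabla v)\cdot\Delta v$. So the hypothesis on $v$ is needed for this term only, and it is bounded by $C\|\omega\|_{BMO}\|\nabla v\|_{L^2}^2$. This replaces the $H^2$ estimate and the logarithmic Sobolev inequality of \cite{HLX}.

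Third, the equivalence of the $J_i$ requires one more derivative than a strong solution has by definition. We obtain it by applying the uniqueness estimate to a solution and its translates.

\begin{remark}
Several ingredients are borrowed. Friedrichs' method for an extended system is the strategy of \cite{WZZ,WW}, with a different extension. Propagating the constraint by a scalar parabolic equation goes back to \cite{ES}; see also \cite{HNPS}. Inequality \eqref{mono} below is a local monotonicity condition of the kind used in \cite{LR}. The idea of bounding the convection term linearly in the $BMO$ norm is from \cite{KT}, and the Serrin norms are handled in the usual way, as in \cite{HLX}. No result on liquid crystals is assumed below.
\end{remark}

The second theorem of \cite{HLX} concerns the approximation of Lin and Liu \cite{LL}, in which \eqref{dir} is replaced by
\begin{equation}\label{GL}
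D_tu=h+\lambda u,\qquad \lambda=\varepsilon^{-2}(1-|u|^2).
\end{equation}
Our proof of Theorem \ref{thm1} does not use this system, but its tools give that theorem as well.

\begin{theorem}[Hong--Li--Xin]\label{thm2}
Let $(u,v)$ and $T^*$ be as in Theorem \ref{thm1}. Let $(u_\varepsilon,v_\varepsilon)$ be the strong solution of \eqref{NS}, \eqref{GL}, \eqref{data}, with maximal time $T_\varepsilon^*$. If $T<T^*$, then $T_\varepsilon^*>T$ for all small $\varepsilon$, the fields $(\nabla u_\varepsilon,v_\varepsilon)$ are uniformly bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and
\[
(\nabla u_\varepsilon,v_\varepsilon)\to(\nabla u,v)\quad\text{in }L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]
Moreover, for each $(q,r)\in\mathcal O$, a finite $T\in(0,T^*]$ equals $T^*$ if and only if
\begin{equation}\label{GLcrit}
\lim_{\varepsilon\to0}\|(\nabla u_\varepsilon,v_\varepsilon)\|_{L^q(0,\min\{T,T_\varepsilon^*\};L^r)}=\infty .
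\end{equation}
\end{theorem}

Here the point is that $\lambda$ solves a damped transport equation. Feng, Grotowski, Hong, van der Heide and Wu \cite{FGH} use this damping to bound $\lambda$ and $\nabla\lambda$ in $L^2$. We use it in $L^3$, where it closes the uniform estimate by Young's inequality, without differentiating the system in time.

\begin{remark}
The smallness of $\varepsilon$ depends on $T$, as in the proof in \cite{HLX} and the statement in \cite{FHM}. At the maximal time itself we therefore assert $\liminf T_\varepsilon^*\ge T^*$, and not $T_\varepsilon^*\ge T^*$ for a fixed $\varepsilon$.
\end{remark}

Section \ref{sec2} contains the existence and uniqueness part of Theorem \ref{thm1}, and Section \ref{sec3} completes its proof. Section \ref{sec4} is needed only for Theorem \ref{thm2}.

\section{Local existence}\label{sec2}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\int$ for the integral over $\R^3$. Put
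\[
w=u-b,\qquad z=(w,v),\qquad U=(\nabla u,v),\qquad c=\min\{a,1\}.
\]
Let $X_k=H^{k+1}\times H^k_\sigma$ for $k=0,1,2$. On $X_1$ and $X_2$ we use the Hilbert norms
\begin{align*}
\|z\|_{X_1}^2&=\|w\|_2^2+\|\Delta w\|_2^2+\|v\|_2^2+\|\nabla v\|_2^2,\\
\|z\|_{X_2}^2&=\|z\|_{X_1}^2+\|\nabla\Delta w\|_2^2+\|\Delta v\|_2^2 .
\end{align*}
The inner product of $X_1$ extends to a duality between $X_0$ and $X_2$:
\[
\langle(f,g),z\rangle=\int\big(f\cdot w-\nabla f\cdot\nabla\Delta w+g\cdot(v-\Delta v)\big).
\]
The regularity of a strong solution is exactly $z\in E_T:=L^2(0,T;X_2)\cap H^1(0,T;X_0)$. By the Lions--Magenes lemma \cite[Ch.~III, Lemma 1.2]{Te}, $E_T$ embeds in $C([0,T];X_1)$, and $\frac d{dt}\|z\|_{X_1}^2=2\langle\partial_tz,z\rangle$ for $z\in E_T$.

For every $u\in\R^3$, $V$ is a nonnegative quadratic form in $\nabla u$. Hence $V_{p_\alpha}=M^{\alpha\beta}(u)\nabla_\beta u$, where the matrices $M^{\alpha\beta}$ are polynomial in $u$ and $M^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge0$ for all $\xi_1,\xi_2,\xi_3\in\R^3$. The matrix
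\[
Q=|u|^2I-u\otimes u
\]
is symmetric and satisfies $Qu=0$. We replace \eqref{dir} by the unconstrained equation
\begin{equation}\label{ext}
D_tu=2a(\Delta u+|\nabla u|^2u)+Q\big[\nabla_\alpha(M^{\alpha\beta}Q\nabla_\beta u)-V_u\big].
\end{equation}

\begin{lemma}\label{sphere}
Let $z\in E_T$ and $|u(0)|=1$. Then \eqref{ext} is equivalent to \eqref{dir}.
\end{lemma}

\begin{proof}
If $|u|=1$, then $Q\nabla_\beta u=\nabla_\beta u$ and $Q\Delta u=\Delta u+|\nabla u|^2u$. The right side of \eqref{ext} is then $Qh=h-(h\cdot u)u$. It remains to show that \eqref{ext} forces $|u|=1$. Taking its scalar product with $2u$, we find that $\rho=|u|^2-1\in C([0,T];H^2)$ solves
\[
D_t\rho=2a\Delta\rho+4a|\nabla u|^2\rho,\qquad\rho(0)=0 .
\]
Thus $\frac d{dt}\|\rho\|_2^2\le8a\|\nabla u\|_\infty^2\|\rho\|_2^2$. Since $\nabla u\in L^2(0,T;L^\infty)$, Gronwall's inequality gives $\rho=0$.
\end{proof}

Moving the outer $Q$ inside the derivative, we write \eqref{ext} as
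\begin{equation}\label{gen}
D_tu=\nabla_\alpha(A^{\alpha\beta}(u)\nabla_\beta u)+B(u,\nabla u),
\end{equation}
where
\[
A^{\alpha\beta}=2a\delta^{\alpha\beta}I+QM^{\alpha\beta}Q,\qquad
B=2a|\nabla u|^2u-(\nabla_\alpha Q)M^{\alpha\beta}Q\nabla_\beta u-QV_u .
\]
The estimates below use only the following structure.
\begin{itemize}
\item[(S)] $A$ is polynomial in $u$, and $A^{\alpha\beta}(u)\xi_\beta\cdot\xi_\alpha\ge2a|\xi|^2$ for all $u$ and $\xi$. The entries of $B$ and $\sigma$ are quadratic forms in $\nabla u$ with coefficients polynomial in $u$.
\end{itemize}
With the Leray projection $\mathbb P$, the system \eqref{NS}, \eqref{gen} becomes
\begin{equation}\label{abs}
\partial_tz=F(z):=L_uz+N(z),
\end{equation}
where
\begin{align*}
L_u(\phi,\psi)&=\big(\nabla_\alpha(A^{\alpha\beta}(u)\nabla_\beta\phi),\ \Delta\psi\big),\\
N(z)&=\big(B-v\cdot\nabla u,\ -\mathbb P\dv(v\otimes v+\sigma)\big).
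\end{align*}
For $\zeta=(\phi,\psi)\in X_2$ and $A=A(u)$, integration by parts gives
\[
\langle L_u\zeta,\zeta\rangle\le-\int\Delta(A^{\alpha\beta}\nabla_\beta\phi)\cdot\nabla_\alpha\Delta\phi-\|\Delta\psi\|_2^2,
\]
the omitted lower order terms being nonpositive. Expanding the Laplacian and using (S) and Young's inequality, we get
\begin{equation}\label{gard}
\langle L_u\zeta,\zeta\rangle+c\|\zeta\|_{X_2}^2\le\|\zeta\|_{X_1}^2+C\int\big(|\nabla A|^2|\nabla^2\phi|^2+|\Delta A|^2|\nabla\phi|^2\big).
\end{equation}

The whole local theory comes from the next lemma.

\begin{lemma}\label{diff}
Let $z,\tilde z\in X_2$ have $X_1$ norms at most $R$, and let $\zeta=z-\tilde z$. Then
\begin{align}
\|F(z)-F(\tilde z)\|_{X_0}&\le C_R(1+\|\tilde z\|_{X_2})\|\zeta\|_{X_2},\label{lip}\\
2\langle F(z)-F(\tilde z),\zeta\rangle+c\|\zeta\|_{X_2}^2&\le C_R(1+\|\tilde z\|_{X_2}^2)\|\zeta\|_{X_1}^2 .\label{mono}
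\end{align}
\end{lemma}

\begin{proof}
We use the standard inequalities
\begin{gather}
\|fg\|_{H^k}\le C\|f\|_{H^2}\|g\|_{H^k}\quad(k=1,2),\label{prod}\\
\|f\|_\infty^2+\|\nabla f\|_3^2\le C\|f\|_{H^1}\|f\|_{H^2}.\label{agmon}
\end{gather}
If $g$ is a polynomial, \eqref{prod} shows that $\|g(u)-g(\tilde u)\|_{H^2}\le C_R\|\zeta\|_{X_1}$ and that multiplication by $g(u)$ has norm at most $C_R$ on $H^1$ and $H^2$. In particular,
\[
\|L_u\zeta\|_{X_0}\le C_R\|\zeta\|_{X_2},\qquad
\|(L_u-L_{\tilde u})\tilde z\|_{X_0}\le C_R\|\tilde z\|_{X_2}\|\zeta\|_{X_1}.
\]
The entries of $B-v\cdot\nabla u$ and $v\otimes v+\sigma$ are sums of terms $g(u)U_iU_j$. With $\Theta=U-\tilde U$, the difference of such a term at $z$ and at $\tilde z$ is
\[
g(u)\Theta_i\Theta_j+g(u)(\Theta_i\tilde U_j+\tilde U_i\Theta_j)+(g(u)-g(\tilde u))\tilde U_i\tilde U_j .
\]
The first summand has $H^1$ norm at most $C_R\|\Theta\|_\infty\|\Theta\|_{H^1}\le C_R\|\Theta\|_\infty$. By \eqref{prod}, the others have $H^1$ norm at most $C_R\|\tilde z\|_{X_2}\|\zeta\|_{X_1}$. In view of \eqref{agmon},
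\begin{equation}\label{rem}
\|F(z)-F(\tilde z)-L_u\zeta\|_{X_0}\le C_R\big(\|\tilde z\|_{X_2}\|\zeta\|_{X_1}+\|\zeta\|_{X_1}^{1/2}\|\zeta\|_{X_2}^{1/2}\big).
\end{equation}
This proves \eqref{lip}. Again by \eqref{agmon}, the integral in \eqref{gard} is at most
\[
\|\nabla A\|_6^2\|\nabla^2\phi\|_3^2+\|\Delta A\|_2^2\|\nabla\phi\|_\infty^2\le C_R\|\zeta\|_{X_1}\|\zeta\|_{X_2}.
\]
Now \eqref{mono} follows from \eqref{gard}, \eqref{rem} and Young's inequality.
\end{proof}

\begin{prop}\label{local}
For each $z_0\in X_1$ there are $T^*\in(0,\infty]$, bounded below in terms of $\|z_0\|_{X_1}$, and a solution $z$ of \eqref{abs} with $z(0)=z_0$ such that:
\begin{itemize}
\item[(i)] for every $T<T^*$, $z$ lies in $E_T$ and is the only solution in $E_T$ with these data;
\item[(ii)] if $T^*<\infty$, then $\|z(t)\|_{X_1}\to\infty$ as $t\nearrow T^*$;
\item[(iii)] $\nabla z\in L^2(T/2,T;X_2)$ for every $T<T^*$.
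\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} We construct a solution for a short time. Let $\|z_0\|_{X_1}\le R/2$, and let $\Pi_n$ be the Fourier projection onto frequencies of size at most $n$. By \eqref{lip},
\[
\partial_tz_n=\Pi_nF(z_n),\qquad z_n(0)=\Pi_nz_0
\]
is an ordinary differential equation in $\Pi_nX_1$ whose right side is Lipschitz on bounded sets. Since $F(0)=0$, inequality \eqref{mono} with $\tilde z=0$ gives
\[
\tfrac d{dt}\|z_n\|_{X_1}^2+c\|z_n\|_{X_2}^2\le C_R\|z_n\|_{X_1}^2
\]
as long as $\|z_n\|_{X_1}\le R$. As $e<4$, this bound persists up to $T=1/C_R$. So $z_n$ is bounded in $L^2(0,T;X_2)$, and then in $E_T$ by \eqref{lip}.

In particular $(w_n,\nabla w_n,v_n)$ is bounded in $H^1(\R^3\times(0,T))$. By Rellich's theorem, along a subsequence $z_n\rightharpoonup z$ in $E_T$ and $(u_n,U_n)\to(u,U)$ almost everywhere. The expressions $A\nabla u$, $B-v\cdot\nabla u$ and $v\otimes v+\sigma$, evaluated at $z_n$, are bounded in $L^2(\R^3\times(0,T))$ and converge almost everywhere, hence weakly. Therefore $z$ solves \eqref{abs}, and $z(0)=z_0$.

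\textbf{Step 2.} Let $z,\tilde z\in E_T$ be any two solutions, and let $0\le s<T$. By \eqref{mono} and Gronwall's inequality,
\begin{equation}\label{stab}
\int_s^T\|z-\tilde z\|_{X_2}^2\,dt\le C\|z(s)-\tilde z(s)\|_{X_1}^2,
\end{equation}
where $C$ depends only on $T$ and the norms of $z,\tilde z$ in $E_T$. Taking $s=0$ gives uniqueness. Let $T^*$ be the supremum of the existence times. Then (i) holds. So does (ii), because Step 1 can be restarted at any $t<T^*$ and its time step depends only on $R$.

\textbf{Step 3.} Choose $s\in(0,T/2)$ with $z(s)\in X_2$, and apply \eqref{stab} to the solution $\tilde z(x,t)=z(x+y,t)$. The right side is at most $C|y|^2$. So the spatial difference quotients of $z$ are bounded in $L^2(s,T;X_2)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of existence and uniqueness in Theorem \ref{thm1}]
By Lemma \ref{sphere}, the strong solutions of \eqref{NS}--\eqref{data} are precisely the solutions of \eqref{abs} in $E_T$ with $z(0)=(u_0-b,v_0)$. Apply Proposition \ref{local}.
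\end{proof}

\section{Blow-up criteria}\label{sec3}

We first isolate the one place where $BMO$ enters. The estimate is known (cf.\ \cite{KT}).

\begin{lemma}\label{bmo}
If $v\in H^2_\sigma$, then $\big|\int(v\cdot\nabla v)\cdot\Delta v\big|\le C\|\omega\|_{BMO}\|\nabla v\|_2^2$.
\end{lemma}

\begin{proof}
Since $\dv v=0$, the integral equals $-\int\nabla_\beta v^\alpha\,\nabla_\alpha v\cdot\nabla_\beta v$. By the $L^3$ boundedness of the Riesz transforms, its modulus is at most $\|\nabla v\|_3^3\le C\|\omega\|_3^3$.

Let $\omega^\#(x)$ be the supremum of the mean oscillations of $\omega$ over cubes containing $x$. Then $\|\omega^\#\|_\infty=\|\omega\|_{BMO}$, and $\|\omega^\#\|_2\le C\|\omega\|_2$ by the maximal theorem. The Fefferman--Stein inequality \cite[Theorem 5]{FS} states that $\|f\|_3\le C\|f^\#\|_3$ for $f\in L^2$. Hence
\[
\|\omega\|_3^3\le C\|\omega^\#\|_\infty\|\omega^\#\|_2^2\le C\|\omega\|_{BMO}\|\omega\|_2^2 .\qedhere
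\]
\end{proof}

The following inequality contains all four criteria.

\begin{lemma}\label{energy}
Assume {\rm(S)}, and let $(q_1,r_1),(q_2,r_2)\in\mathcal O$. For every $z\in X_2$ with $|u|\le2$,
\[
2\langle F(z),z\rangle+c\|z\|_{X_2}^2\le C\Big(1+\|\nabla u\|_{r_1}^{q_1}+\min\big\{\|v\|_{r_2}^{q_2},\|\omega\|_{BMO}\big\}\Big)\|z\|_{X_1}^2,
\]
with $C$ independent of $z$.
\end{lemma}

\begin{proof}
Put $G=\big\||\nabla u||\nabla U|\big\|_2$. Since $|w|\le3$,
\[
\|\nabla u\|_6^6=-\int w\cdot\nabla_\alpha(|\nabla u|^4\nabla_\alpha u)\le C\|\nabla u\|_6^3\,G,
\]
so that
\begin{equation}\label{six}
\|\nabla u\|_6^3\le CG .
\end{equation}
By (S),
\[
|\nabla A||\nabla^2u|+|\Delta A||\nabla u|+|\nabla B|+|\nabla\sigma|\le C(|\nabla u||\nabla^2u|+|\nabla u|^3),
\]
and the right side has $L^2$ norm at most $CG$. Thus the integral in \eqref{gard}, with $\zeta=z$, is at most $CG^2$.

Next, since $\dv v=0$,
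\[
\langle N(z),z\rangle=\int\big(B\cdot w-\nabla B\cdot\nabla\Delta u-\dv\sigma\cdot(v-\Delta v)\big)+I_1+I_2,
\]
where $I_1=-\int\Delta(v\cdot\nabla u)\cdot\Delta u$ and $I_2=\int(v\cdot\nabla v)\cdot\Delta v$. The first integral is at most $C\|z\|_{X_1}^2+CG\|z\|_{X_2}$. In $I_1$ we write
\[
\Delta(v\cdot\nabla u)=\Delta v^\alpha\,\nabla_\alpha u+2\nabla_\alpha(\nabla_\beta v^\alpha\,\nabla_\beta u)+v\cdot\nabla\Delta u .
\]
The last term is orthogonal to $\Delta u$ in $L^2$. Therefore
\[
I_1=-\int\Delta v^\alpha\,\nabla_\alpha u\cdot\Delta u+2\int\nabla_\beta v^\alpha\,\nabla_\beta u\cdot\nabla_\alpha\Delta u\le CG\|z\|_{X_2}.
\]
Collecting these bounds, we have
\begin{equation}\label{pre}
2\langle F(z),z\rangle+\tfrac{3c}2\|z\|_{X_2}^2\le C\|z\|_{X_1}^2+CG^2+2I_2 .
\end{equation}

For $(q,r)\in\mathcal O$ and $\eta>0$, the inequalities of H\"older, Sobolev and Young give
\begin{equation}\label{serrin}
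\big\||f||\nabla U|\big\|_2^2\le C\|f\|_r^2\|z\|_{X_1}^{4/q}\|z\|_{X_2}^{6/r}\le\eta\|z\|_{X_2}^2+C_\eta\|f\|_r^q\|z\|_{X_1}^2 .
\end{equation}
We estimate $G^2$ in \eqref{pre} by \eqref{serrin} with $f=\nabla u$. We estimate $I_2$ either by Lemma \ref{bmo}, or by $I_2\le\frac c8\|z\|_{X_2}^2+C\||v||\nabla U|\|_2^2$ and \eqref{serrin} with $f=v$. Taking $\eta$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of the blow-up criteria in Theorem \ref{thm1}]
Suppose that $T^*<\infty$ and that some $J_i(T^*)$ is finite. Since $|\nabla u|^2=-u\cdot\Delta u\le|\Delta u|$, the condition $\Delta u\in L^1L^\infty$ implies $\nabla u\in L^2L^\infty$, and $(2,\infty)\in\mathcal O$. So in each of the four cases the exponents can be chosen to make
\[
m(t)=1+\|\nabla u\|_{r_1}^{q_1}+\min\big\{\|v\|_{r_2}^{q_2},\|\omega\|_{BMO}\big\}
\]
integrable on $(T^*/2,T^*)$. Lemma \ref{energy} gives $\frac d{dt}\|z\|_{X_1}^2\le Cm\|z\|_{X_1}^2$. Hence $\|z\|_{X_1}$ stays bounded, contrary to Proposition \ref{local}(ii). Thus every $J_i(T^*)$ is infinite. As $H^2\subset L^\infty$, the case $i=1$ shows that $U\notin L^2(0,T^*;H^2)$, so $T^*$ is maximal in the sense of Definition \ref{max}.

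If $T<T^*$, then $U$ and $\nabla U$ both lie in $L^2(T/2,T;H^2)\subset L^2(T/2,T;L^\infty)$, by Proposition \ref{local}(i) and (iii). Hence every $J_i(T)$ is finite. This completes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Convergence of the Ginzburg--Landau approximation}\label{sec4}

In this section $F$ is formed with $A^{\alpha\beta}=2a\delta^{\alpha\beta}I+M^{\alpha\beta}$ and $B=-V_u$, which also satisfy (S). The system \eqref{NS}, \eqref{GL} is then
\begin{equation}\label{absGL}
\partial_tz=F(z)+(\lambda u,0).
\end{equation}
For fixed $\varepsilon$, the term $\lambda u$ is a polynomial in $u$ that vanishes at $b$, and it only adds $C_{R,\varepsilon}\|\zeta\|_{X_1}$ to \eqref{rem}. So Lemma \ref{diff} and Proposition \ref{local} hold for \eqref{absGL} with the same proofs. This defines $z_\varepsilon$ and $T_\varepsilon^*$. We now derive bounds that are uniform in $\varepsilon$.

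\begin{lemma}\label{unif}
Given $(q,r)\in\mathcal O$ and $K,T>0$, there are $\varepsilon_0,C_0>0$ with the following property. If $\varepsilon<\varepsilon_0$, $\tau\le\min\{T,T_\varepsilon^*\}$ and $\int_0^\tau\|U_\varepsilon\|_r^q\,dt\le K$, then $\tau<T_\varepsilon^*$ and
\begin{equation}\label{bound}
\sup_{[0,\tau]}\|z_\varepsilon\|_{X_1}+\|z_\varepsilon\|_{E_\tau}+\|\lambda_\varepsilon\|_{L^2(0,\tau;H^1)}\le C_0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\varepsilon$ and work first on an interval $[0,t_1]\subset[0,\tau)$ on which $\rho=|u|^2-1=-\varepsilon^2\lambda$ satisfies $|\rho|\le\frac12$. Put $\Lambda=\|\nabla u\|_6^6+\|\nabla^2u\|_3^3$. The scalar product of \eqref{GL} with $u$ gives
\begin{equation}\label{lam}
\varepsilon^2D_t\lambda+2|u|^2\lambda=-2u\cdot h,\qquad\lambda(0)=0 .
\end{equation}
Multiplying by $3|\lambda|\lambda$ and using $|h|\le C(|\nabla^2u|+|\nabla u|^2)$, we obtain
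\begin{equation}\label{L3}
\varepsilon^2\tfrac d{dt}\|\lambda\|_3^3+2\|\lambda\|_3^3\le C\Lambda .
\end{equation}

As in \cite{HLX}, the top order contribution of the penalty has a good sign. Indeed $u\cdot\Delta u=-\frac{\varepsilon^2}2\Delta\lambda-|\nabla u|^2$, so
\begin{align*}
\int\Delta(\lambda u)\cdot\Delta u
&=-\tfrac{\varepsilon^2}2\|\Delta\lambda\|_2^2+\int\lambda\big(|\Delta u|^2-\Delta|\nabla u|^2-2\nabla_\alpha(\nabla_\alpha u\cdot\Delta u)\big)\\
&\le C\int|\lambda|\big(|\nabla^2u|^2+|\nabla u||\nabla^3u|\big).
\end{align*}
Also $2\lambda u\cdot w=\lambda(|w|^2-\varepsilon^2\lambda)\le|\lambda||w|^2$. By Young's inequality and $|w|\le3$,
\begin{equation}\label{pen}
2\langle(\lambda u,0),z\rangle\le\|\lambda\|_3^3+\tfrac c4\|z\|_{X_2}^2+C\|z\|_{X_1}^2+C\Lambda .
\end{equation}
An integration by parts gives $\|\nabla^2u\|_3^3\le C\int|\nabla u||\nabla^2u||\nabla^3u|$. Together with \eqref{six}, this yields $\Lambda\le CG^2+CG\|z\|_{X_2}$, which is controlled by \eqref{serrin}. Adding \eqref{L3}, \eqref{pen} and Lemma \ref{energy}, we find that $Y=\|z\|_{X_1}^2+\varepsilon^2\|\lambda\|_3^3$ satisfies
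\[
Y'+\tfrac c2\|z\|_{X_2}^2+\|\lambda\|_3^3\le C(1+\|U\|_r^q)Y,\qquad Y(0)=\|z_0\|_{X_1}^2 .
\]
So $Y$ and $\int_0^{t_1}(\|z\|_{X_2}^2+\|\lambda\|_3^3)\,dt$ are bounded independently of $\varepsilon$ and $t_1$. Since $\|\rho\|_3^3\le\varepsilon^4Y$, the Gagliardo--Nirenberg inequality gives
\[
\|\rho\|_\infty\le C\|\rho\|_3^{1/3}\|\nabla\rho\|_6^{2/3}\le C\varepsilon^{4/9}\le\tfrac14
\]
for small $\varepsilon$. By continuity, these bounds hold on all of $[0,\tau)$. Proposition \ref{local}(ii) then shows that $\tau<T_\varepsilon^*$.

Finally, $\mu=\lambda$ and $\mu=\nabla_\beta\lambda$ solve $\varepsilon^2D_t\mu+2|u|^2\mu=f$ with $\mu(0)=0$, where respectively
\[
f=-2u\cdot h,\qquad f=-2\nabla_\beta(u\cdot h)-2\lambda\nabla_\beta|u|^2+\nabla_\beta v\cdot\nabla|u|^2 .
\]
In both cases $\|f\|_2\le C(\|z\|_{X_2}+\|\lambda\|_3)$, by \eqref{prod} and the bound on $\|z\|_{X_1}$. Testing with $\mu$ gives $\|\mu\|_{L^2L^2}\le\|f\|_{L^2L^2}\le C$. Thus $\lambda$ and $\lambda u$ are bounded in $L^2(0,\tau;H^1)$. By \eqref{absGL} and \eqref{lip}, $\partial_tz$ is bounded in $L^2(0,\tau;X_0)$.
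\end{proof}

To pass from bounds to strong convergence we use the classical comparison of energy identities (cf.\ \cite{FHM}).

\begin{lemma}\label{conv}
Suppose that \eqref{bound} holds with fixed $\tau$ and $C_0$ along a sequence $\varepsilon\to0$. Then $\tau<T^*$, and $U_\varepsilon\to U$ in $L^\infty(0,\tau;L^2)\cap L^4(0,\tau;H^1)$ along this sequence.
\end{lemma}

\begin{proof}
Take any weak limit point of $(z_\varepsilon,\lambda_\varepsilon)$ in $E_\tau\times L^2H^1$, and pass to the limit as in Step 1 of Proposition \ref{local}. The limit satisfies \eqref{NS}, \eqref{data} and $D_tu=h+\lambda u$. It has $|u|=1$, since $1-|u_\varepsilon|^2=\varepsilon^2\lambda_\varepsilon\to0$. Multiplying by $u$ gives $\lambda=-h\cdot u$, so \eqref{dir} holds. By Proposition \ref{local}(i) and (ii), $\tau<T^*$ and the limit is $z$. Hence $z_\varepsilon\rightharpoonup z$ in $E_\tau$. For every $t$ it follows that $z_\varepsilon(t)\rightharpoonup z(t)$ in $X_1$, and that $u_\varepsilon(t)\to u(t)$ locally uniformly.

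The chain rule gives $\nabla_j\sigma_{ij}=\nabla_iW+h\cdot\nabla_iu$. So for both systems
\[
\tfrac d{dt}\int\big(\tfrac12|v|^2+W\big)=-\|\nabla v\|_2^2-\int h\cdot D_tu .
\]
Here $h\cdot D_tu$ equals $|D_tu|^2$ for \eqref{dir}, and $|D_tu|^2+\frac{\varepsilon^2}4D_t(\lambda^2)$ for \eqref{GL}. Thus the sum
\[
\tfrac12\|v(t)\|_2^2+a\|\nabla u(t)\|_2^2+\int V(t)+\int_0^t\big(\|\nabla v\|_2^2+\|D_tu\|_2^2\big)\,ds
\]
equals the initial energy for $z$, and is at most that number for $z_\varepsilon$. It is a nonnegative combination of squared $L^2$ norms of quantities that converge weakly as $\varepsilon\to0$. By lower semicontinuity each term must converge, so $U_\varepsilon(t)\to U(t)$ in $L^2$. The convergence is uniform in $t$ because $\partial_tU_\varepsilon$ is bounded in $L^2L^2$. Convergence in $L^4H^1$ follows from $\|f\|_{H^1}^4\le C\|f\|_2^2\|f\|_{H^2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
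Fix $T<T^*$ and set $K=1+\int_0^T\|U\|_6^4\,dt$. Let $\tau_\varepsilon$ be the largest $\tau\le\min\{T,T_\varepsilon^*\}$ with $\int_0^\tau\|U_\varepsilon\|_6^4\,dt\le K$. For small $\varepsilon$, Lemma \ref{unif} with $(q,r)=(4,6)$ gives $\tau_\varepsilon<T_\varepsilon^*$ and \eqref{bound} on $[0,\tau_\varepsilon]$. In particular $\|U_\varepsilon\|_6^4\le C_1$ there.

Suppose that $\tau_\varepsilon<T$ along a sequence $\varepsilon\to0$. Then $\int_0^{\tau_\varepsilon}\|U_\varepsilon\|_6^4\,dt=K$, and we may assume $\tau_\varepsilon\to\bar\tau\ge K/C_1$. For any $\tau<\bar\tau$, Lemma \ref{conv} yields
\[
K\le\int_0^\tau\|U\|_6^4\,dt+C_1(\bar\tau-\tau)\le K-1+C_1(\bar\tau-\tau),
\]
which fails for $\tau$ near $\bar\tau$. Hence $\tau_\varepsilon=T$ for small $\varepsilon$, and the two lemmas give the asserted bounds and convergence.

If $T<T^*$, then $U_\varepsilon$ is bounded in $L^\infty L^3\cap L^2L^\infty$ on $(0,T)$. By H\"older's inequality it is bounded in $L^qL^r$, so \eqref{GLcrit} fails. Conversely, if \eqref{GLcrit} fails, Lemma \ref{unif} applies along a sequence $\varepsilon\to0$ with $\tau=\min\{T,T_\varepsilon^*\}$. It gives $T_\varepsilon^*>T$ and \eqref{bound} on $[0,T]$. Then $T<T^*$ by Lemma \ref{conv}.
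\end{proof}

\end{document}
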